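\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\SLO}{\mathrm{SLO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\DCR}{\mathrm{DC}_{\mathbb{R}}}
\newcommand{\CCR}{\mathrm{CC}_{\mathbb{R}}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title[$\AD$ and the wellfoundedness of the Wadge hierarchy]{$\AD$ implies that the Wadge hierarchy is wellfounded up to a quantifier}
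\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in $\ZF$, we show that Wadge's lemma, and hence $\AD$, implies that every nonempty collection of sets of reals has a member which is $\Delta^1_1$ in all of its members. Over $\AD$, the same statement with ``Borel'' in place of ``$\Delta^1_1$'' is equivalent to dependent choice for reals ($\DCR$), and so is the wellfoundedness of the Wadge hierarchy itself.
\end{abstract}
\maketitle

\section{Introduction}

Wadge reduction compares sets of reals by means of continuous functions. Let $\R=\omega^\omega$. For $A,B\subseteq\R$ we write $A\leq_W B$ if $A=f^{-1}(B)$ for some continuous $f:\R\to\R$. The strict part of $\leq_W$ is $<_W$, and $\neg A$ is $\R\setminus A$. A relation is \emph{wellfounded} if every nonempty set has a minimal element. Without choice, this may say more than the absence of infinite descending sequences.

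\begin{definition}
\begin{itemize}
\item The semilinear ordering principle, or $\SLO$, is the conclusion of Wadge's lemma: for all $A,B\subseteq\R$, either $A\leq_W B$ or $\neg B\leq_W A$.
\item Turing determinacy, or $\TD$, states that each set of Turing degrees contains a cone or is disjoint from one.
\end{itemize}
\end{definition}

Both are classical consequences of the axiom of determinacy.

\begin{theorem}[Wadge \cite{Wadge}; Martin \cite{Martin}]
$\ZF+\AD$ proves $\SLO$ and $\TD$.
\end{theorem}

\begin{definition}
\begin{itemize}
\item $\CCR$ states that every countable family of nonempty sets of reals has a choice function.
\item $\DCR$ states that if $S\subseteq\R^2$ and $\forall x\exists y\,S(x,y)$, then some sequence $\{x_n\}_{n\in\omega}$ satisfies $S(x_n,x_{n+1})$ for all $n$.
\end{itemize}
\end{definition}

Mycielski \cite{Myc} derived $\CCR$ from $\AD$. Peng and Yu weakened the hypothesis.

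\begin{theorem}[Peng and Yu \cite{PY}]\label{thm: PY}
$\ZF+\TD$ proves $\CCR$.
\end{theorem}

Solovay's question whether $\AD$ implies $\DCR$ is open. Kechris \cite{Kechris} proved the implication in $L(\R)$, and Peng, Wu and Yu \cite{PWY} derived from $\TD$ the instances of $\DCR$ in which all sections of $S$ have positive inner measure. The theory of determinacy meets this question at its very beginning, in the theorem which supports induction on the complexity of a set of reals.

\begin{theorem}[Martin and Monk; see \cite{VW,Larson}]\label{thm: MM}
$\ZF+\AD+\DCR$ proves that $<_W$ is wellfounded.
\end{theorem}

Their proof uses $\AD$ to refute an infinite descending sequence. It needs $\DCR$ to extract such a sequence from a collection with no minimal element.

\begin{question}\label{question}
How much of the wellfoundedness of $<_W$ follows from $\ZF+\AD$ alone? Is $\DCR$ needed in Theorem \ref{thm: MM}?
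\end{question}

A very coarse form is available from a counting argument going back to Solovay \cite{Solovay}. If $B\notin L(A,\R)$, then every prewellordering in $L(A,\R)$ is Wadge reducible to $B$, so $\Theta^{L(A,\R)}<\Theta^{L(B,\R)}$. Thus the hierarchy is wellfounded up to relative constructibility. To run the same argument inside the projective sets over $A$, one has to recognize prewellorderings by a projective condition. The usual condition, that there is no descending sequence, presupposes $\DCR$.

We measure the possible loss as follows. For $B\subseteq\R$ let
\[
B^\pm=\{0\cat x\mid x\in B\}\cup\{1\cat x\mid x\notin B\}\cup\{2\cat x\mid x\in\R\}.
\]

\begin{definition}\label{def: sigma}
\begin{itemize}
\item $A$ is \emph{$\Sigma^1_1$ in $B$} if there is a closed $F\subseteq\R\times\R^\omega$ such that $A=\{x\mid \exists y\in(B^\pm)^\omega\ (x,y)\in F\}$.
\item $A$ is \emph{$\Delta^1_1$ in $B$} if both $A$ and $\neg A$ are $\Sigma^1_1$ in $B$.
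\item $A$ is \emph{Borel in $B$} if it lies in the $\sigma$-algebra generated by the open sets and the continuous preimages of $B$.
\end{itemize}
\end{definition}

So a $\Sigma^1_1$ in $B$ definition has one existential real quantifier and makes countably many queries to $B$. Given $\CCR$, sets Borel in $B$ are $\Delta^1_1$ in $B$.

We prove two results on Question \ref{question}. First, $\ZF+\SLO$ implies that every nonempty collection of sets of reals has a member which is $\Delta^1_1$ in all of its members (Theorem \ref{main}). The proof uses neither choice nor the Baire property. Second, over $\ZF+\AD$ the same statement with ``Borel'' in place of ``$\Delta^1_1$'' is equivalent to $\DCR$ (Theorem \ref{converse}). In particular, Theorem \ref{thm: MM} has a converse.

We do not decide whether $\AD$ implies $\DCR$. What we show is that this question is the same as that of the wellfoundedness of $<_W$, and that all that remains of it is the gap between $\Delta^1_1$ and Borel.

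The diagonal argument in Section \ref{sec: main} is modelled on the theorems of Steel \cite{Steel} and Friedman \cite{Friedman} about definable descending sequences of Turing degrees, and it has the form of Yablo's paradox \cite{Yablo}. Those arguments start from a descending sequence, or from a definition of one. We have neither, and Lemma \ref{lemma: cut}, a boundedness argument of a standard kind, supplies the substitute. The ranking along cones in Lemma \ref{lemma: order} is a familiar use of Martin's measure.

\bigskip

For background in descriptive set theory and determinacy we refer to \cite{Mos} and \cite{Larson}.

\section{The main theorem}\label{sec: main}

In this section we work in $\ZF+\SLO$.

We identify $\R^n$, $\R^\omega$ and $\omega\times\R$ with $\R$ by recursive homeomorphisms. For a real $c$, let $\varphi_c$ be the partial function from $\R$ to $\R$ computed by the machine with index $c(0)$ and oracle $c$. Every continuous function is some $\varphi_c$. We call $c$ \emph{total} if $\varphi_c$ is total.

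Write $A\preceq B$ for $A\leq_W B^\pm$. For total $c$ let $B_c=\varphi_c^{-1}(B^\pm)$, so the sets $A\preceq B$ are exactly the sets $B_c$. Fix an arithmetically definable closed set $U\subseteq\R\times\R\times\R^\omega$ whose sections $U_c$ are all the closed subsets of $\R\times\R^\omega$. The \emph{jump} of $B$ is
\[
B^+=\{(c,x)\mid \exists y\in(B^\pm)^\omega\ (c,x,y)\in U\}.
\]
Put $B^{(0)}=B$ and $B^{(n+1)}=(B^{(n)})^+$.

\bigskip

Our goal is the following.

\begin{theorem}\label{main}
Over $\ZF$, $\SLO$ implies that every nonempty collection $\F$ of sets of reals has a member $A$ which is $\Delta^1_1$ in every $B\in\F$. In particular, $\AD$ implies this.
\end{theorem}

The basic properties of the jump are folklore and need only $\ZF$. We include the proofs to show that no choice is involved.

\begin{lemma}\label{lemma: jump}
\begin{itemize}
\item[(1)] The sets $\Sigma^1_1$ in $B$ include $B$, $\neg B$ and $B^\pm$, and are closed under continuous preimages, finite intersections and projections.
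\item[(2)] $A$ is $\Sigma^1_1$ in $B$ if and only if $A\leq_W B^+$. In particular, $B\preceq B^+$.
\item[(3)] $\preceq$ is a preorder, $\neg B\preceq B$, and $A\preceq B$ implies $A^+\preceq B^+$.
\item[(4)] $B^+\not\preceq B$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For $B$, $\neg B$ and $B^\pm$, use the closed conditions $y_0=0\cat x$, $y_0=1\cat x$ and $y_0=x$. Continuous preimages are immediate. For an intersection, interleave the two witnesses. For a projection, store the projected variable $z$ in an extra coordinate of the witness as $2\cat z$.

(2) By definition $B^+$ is $\Sigma^1_1$ in $B$, and every set $\Sigma^1_1$ in $B$ is a section of it.

(3) Let $\sigma$ change the first digit of a real by exchanging $0$ and $1$, sending $2$ to $3$, and sending all larger digits to $2$. Then $\sigma^{-1}(B^\pm)=\neg B^\pm$. Suppose $A=f^{-1}(B^\pm)$. Define $g(0\cat x)=f(x)$ and $g(1\cat x)=\sigma(f(x))$, and let $g$ fix all other reals. Then $A^\pm=g^{-1}(B^\pm)$, which gives transitivity. The maps $x\mapsto 0\cat x$ and $x\mapsto 1\cat x$ witness $B\preceq B$ and $\neg B\preceq B$. Finally, $(c,x)\in A^+$ if and only if
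\[
\exists y\in\R^\omega\ \exists z\in(B^\pm)^\omega\ \bigl((c,x,y)\in U\wedge\forall n\ z_n=g(y_n)\bigr).
\]
So $A^+\leq_W B^+$ by (1) and (2).

(4) The set $\{x\mid (x,x)\notin B^+\}$ is not a section of $B^+$, so $\neg B^+$ is not $\Sigma^1_1$ in $B$. But if $B^+\preceq B$, then $\neg B^+\preceq B$ by (3), and so $\neg B^+$ is $\Sigma^1_1$ in $B$ by (1).
\end{proof}

By $\SLO$, the preorder $\preceq$ is linear. It is convenient to restate the theorem in terms of the jump.

\begin{definition}
\begin{itemize}
\item A collection $\F$ of sets of reals is \emph{sinking} if it is nonempty and for every $A\in\F$ there is $C\in\F$ with $C^+\preceq A$.
\item A set $B$ is \emph{bad} if there is a sinking collection all of whose members are $\preceq B$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop: reformulation}
\begin{itemize}
\item[(1)] If the conclusion of Theorem \ref{main} fails, then there is a bad set.
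\item[(2)] If $B$ is bad and $m\in\omega$, then there is a bad $A$ with $A^{(m)}\preceq B$.
\end{itemize}
\end{proposition}
\begin{proof}
Every member $A$ of a sinking collection $\F$ is bad. Indeed, $\{C\in\F\mid C\preceq A\}$ is again sinking, because $C\preceq C^+$ for all $C$.

(1) Let $\F$ be a counterexample and let $A\in\F$. There is $B\in\F$ such that $A$ or $\neg A$ is not Wadge reducible to $B^+$. By $\SLO$, $\neg B^+$ is Wadge reducible to $A$ or to $\neg A$. In both cases $B^+\preceq A$. So $\F$ is sinking.

(2) Let $\F$ witness that $B$ is bad. By finitely many choices, take $A_0,\dots,A_m\in\F$ with $A_{i+1}^+\preceq A_i$ for $i<m$. By Lemma \ref{lemma: jump}(3) and induction, $A_i^{(i)}\preceq A_0\preceq B$ for $i\leq m$. Put $A=A_m$.
\end{proof}

A \emph{formula} will mean a parameter-free formula of second order arithmetic, with variables for numbers and reals and one additional predicate for a set of reals. We write $B\models\theta(x)$ if $\theta(x)$ holds when the predicate is interpreted by $B$. There are formulas which define $B^\pm$, $B^+$ and the relation $x\in B_c$, uniformly in $B$. The point of the next lemma is that the function $r$ does not depend on $B$.

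\begin{lemma}\label{lemma: formula}
For every formula $\theta(x)$ there are $m\in\omega$ and a continuous function $r$ such that, for all $B$ and all $x$,
\[
B\models\theta(x)\iff r(x)\in B^{(m)}.
\]
\end{lemma}
\begin{proof}
Let $K$ be closed and let $f,g$ be continuous. Consider the following conditions on $x$:
\[
x\in K,\qquad f(x)\in B,\qquad f(x)\notin B,
\]
\[
f(x)\in B\wedge g(x)\in B,\qquad \exists z\ f(x,z)\in B.
\]
As in Lemma \ref{lemma: jump}(1), each has the form $\exists y\in(B^\pm)^\omega\ (x,y)\in F$, for a closed set $F$ which does not depend on $B$. If $F=U_c$, then the condition is equivalent to $(c,x)\in B^+$, for all $B$.

Now argue by induction on $\theta$. The first two conditions cover atomic formulas. The second, applied to $B^{(m)}$, also allows us to raise $m$. The other three, applied to $B^{(m)}$, cover negation, conjunction and existential quantification. A number quantifier is treated as a real quantifier.
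\end{proof}

The next lemma is where $\SLO$ replaces dependent choice. It shows that the initial segments of a linear preorder have bounded complexity, whether or not the preorder is wellfounded.

\begin{lemma}\label{lemma: cut}
Let $E$ be a linear preorder on a set of reals, and let $C$ be an initial segment of it. Then $C\preceq E^+$.
\end{lemma}
\begin{proof}
If $C\leq_W\neg E^+$, we are done. Otherwise, by $\SLO$, there is a continuous $f$ with $E^+=f^{-1}(C)$. Put
\[
C_0=\{x\mid\exists u\ (u\in E^+\wedge x\mathrel{E}f(u))\}.
\]
Then $C_0\subseteq C$, and $C_0\leq_W E^+$ by Lemma \ref{lemma: jump}. So it is enough to show that $C_0=C$.

Suppose $c\in C\setminus C_0$. If $u\in E^+$, then $f(u)\in C$ and $c\mathrel{E}f(u)$ fails, so $f(u)\mathrel{E}c$ by linearity. If $u\notin E^+$, then $f(u)\notin C$, so $f(u)\mathrel{E}c$ fails. Hence the map $u\mapsto(f(u),c)$ reduces $E^+$ to $E$. This contradicts Lemma \ref{lemma: jump}(4).
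\end{proof}

The definition of badness quantifies over collections of sets of reals. We can now replace that quantifier by a real quantifier.

\begin{proposition}\label{prop: definable}
There is a formula $\beta$ such that, for all $B$, the set $B$ is bad if and only if $B\models\beta$.
\end{proposition}
\begin{proof}
Given $B$, let
\[
E=\{(c,d)\mid c\text{ and }d\text{ are total and }B_c\preceq B_d\}.
\]
This is a linear preorder on the total reals, and a fixed formula defines it from $B$. We claim that $B$ is bad if and only if the following holds.
\begin{itemize}
\item[$(*)$] There is $C\preceq E^+$ such that $X=\{c\mid c\text{ is total and }c\notin C\}$ is nonempty and $\forall c\in X\ \exists d\in X\ \bigl((B_d)^+\preceq B_c\bigr)$.
\end{itemize}
If $(*)$ holds, then $\{B_c\mid c\in X\}$ is sinking, so $B$ is bad.

Conversely, let $\F$ witness that $B$ is bad. Let $C$ be the set of total $c$ such that no $A\in\F$ satisfies $A\preceq B_c$. This is an initial segment of $E$, so $C\preceq E^+$ by Lemma \ref{lemma: cut}. The corresponding set $X$ contains every total $d$ with $B_d\in\F$, so it is nonempty. Given $c\in X$, take $A\in\F$ with $A\preceq B_c$, and then a total $d$ with $B_d\in\F$ and $(B_d)^+\preceq A$. Then $d\in X$ and $(B_d)^+\preceq B_c$. This proves the claim.

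The sets $C\preceq E^+$ are the sets $(E^+)_e$ with $e$ total. So $(*)$ is expressed by a formula.
\end{proof}

\begin{lemma}\label{lemma: diagonal}
There are $m\in\omega$ and a real $p$ such that, for every $B$,
\[
p\in B^{(m)}\iff\text{there is no bad }A\text{ with }A^{(m)}\preceq B\text{ and }p\in A^{(m)}.
\]
\end{lemma}
\begin{proof}
Consider the following statement about a set $B$, a number $k$ and a real $c$.
\begin{itemize}
\item[$(**)$] There is no bad $A$ such that $A^{(k)}\preceq B$ and $\varphi_c(c)$ is defined and belongs to $A^{(k)}$.
\end{itemize}
Since $A\preceq A^{(1)}\preceq\dots\preceq A^{(k)}$, we have $A^{(k)}\preceq B$ exactly when there are total $c_0,\dots,c_k$ with $B_{c_0}=A$ and $B_{c_{i+1}}=(B_{c_i})^+$ for all $i<k$. In that case $A^{(k)}=B_{c_k}$. The sequence $c_0,\dots,c_k$ is coded by one real. To say that $B_{c_0}$ is bad, substitute the definition of $B_{c_0}$ for the predicate in $\beta$. So $(**)$ is expressed by a single formula $\theta(k,c)$, in which $k$ is a free variable.

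By Lemma \ref{lemma: formula}, there are $m$ and a continuous $r$ such that
\[
B\models\theta(k,c)\iff r(k,c)\in B^{(m)}
\]
for all $B$, $k$ and $c$. Take $c$ with $\varphi_c(x)=r(m,x)$ for all $x$, and put $p=\varphi_c(c)=r(m,c)$. For $k=m$ and this $c$, the displayed equivalence is the statement of the lemma.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop: reformulation}(1), it is enough to show that no set is bad. Take $m$ and $p$ from Lemma \ref{lemma: diagonal}. Write $A\ll B$ for $A^{(m)}\preceq B$. This relation is transitive, because $B\preceq B^{(m)}$. Call $B$ \emph{marked} if $p\in B^{(m)}$. Thus $B$ is marked if and only if no $A\ll B$ is both bad and marked.

Suppose that $B$ is both bad and marked. By Proposition \ref{prop: reformulation}(2), there is a bad $A\ll B$. Since $B$ is marked, $A$ is not. So some $C\ll A$ is both bad and marked. But $C\ll B$, contradicting that $B$ is marked.

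Hence no set is both bad and marked. It follows that every set is marked, and therefore that no set is bad.
\end{proof}

Call a collection $\Lambda$ of sets of reals \emph{projectively closed} if it is closed downwards under $\preceq$ and closed under the jump.

\begin{corollary}
Over $\ZF+\SLO$, the projectively closed collections are wellordered by inclusion.
\end{corollary}
\begin{proof}
They are linearly ordered because $\preceq$ is linear. Let $\mathcal G$ be a set of at least two of them, and let $\F$ consist of the sets of reals which are missing from some member of $\mathcal G$. Take $A\in\F$ as in Theorem \ref{main}, and $\Lambda\in\mathcal G$ with $A\notin\Lambda$. If some $\Lambda_0\in\mathcal G$ were properly contained in $\Lambda$, then any $B\in\Lambda\setminus\Lambda_0$ would lie in $\F$. Then $A\preceq B^+\in\Lambda$, a contradiction. So $\Lambda$ is the least member of $\mathcal G$.
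\end{proof}

\section{The converse theorem}

In this section we work in $\ZF+\TD$. By Theorem \ref{thm: PY}, $\CCR$ is available.

\begin{theorem}\label{converse}
Over $\ZF+\AD$, the following are equivalent.
\begin{itemize}
\item[(1)] $\DCR$.
\item[(2)] $<_W$ is wellfounded.
\item[(3)] Every nonempty collection of sets of reals has a member which is Borel in all of its members.
\end{itemize}
The implication from \textup{(3)} to \textup{(1)} holds over $\ZF+\TD$.
\end{theorem}

We first turn a failure of $\DCR$ into a linear preorder.

\begin{lemma}\label{lemma: order}
If $\DCR$ fails, then there is a linear preorder on $\R$ with no least element and no infinite strictly descending sequence.
\end{lemma}
\begin{proof}
Let $S$ witness the failure. For a Turing degree $\dg$, the set of reals recursive in $\dg$ can be enumerated, and it contains no infinite $S$-chain. So on this set we can define ordinal ranks by
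\[
\rho_{\dg}(x)=\sup\{\rho_{\dg}(y)+1\mid S(x,y)\text{ and }y\text{ is recursive in }\dg\}.
\]
Let $x\leq^* y$ if $\rho_{\dg}(x)\leq\rho_{\dg}(y)$ for a cone of $\dg$. By $\TD$ this is a linear preorder, and $x<^*y$ holds exactly when $\rho_{\dg}(x)<\rho_{\dg}(y)$ on a cone. Since $S(x,y)$ implies $y<^*x$, there is no least element.

Suppose $x_{n+1}<^*x_n$ for all $n$. By $\CCR$, choose for each $n$ a real whose cone witnesses this, and let $\dg$ be the degree of the join of these reals. Then the ordinals $\rho_{\dg}(x_n)$ strictly decrease, which is impossible.
\end{proof}

One cannot iterate the jump of Section \ref{sec: main} along such a preorder, by Theorem \ref{main}. But a recursion in which each step consults only an enumerated list of earlier steps still makes sense. This lets us iterate countable unions.

\begin{lemma}\label{lemma: hierarchy}
Let $\leq^*$ be as in Lemma \ref{lemma: order}. There are sets $Z_x$, for $x\in\R$, such that whenever $x<^*x'$:
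\begin{itemize}
\item[(1)] every set Borel in $Z_x$ is Wadge reducible to $Z_{x'}$;
\item[(2)] $Z_{x'}$ is not Borel in $Z_x$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\WO$ be the set of reals coding wellorderings of $\omega$. Preorder $I=\R\times\WO$ lexicographically, using $\leq^*$ in the first coordinate and order type in the second. Write $<$ for the strict part. Then $I$ has no least element and no infinite strictly descending sequence.

We regard each $n\in\omega$ as a constant real. For $a,b\in I$ and reals $u,v$, put
\[
(b,v)\lhd(a,u)\iff b<a\text{ and }\varphi_u(n)=(b,v)\text{ for some }n\in\omega.
\]
The relation $\lhd$ is wellfounded. For suppose a nonempty set has no $\lhd$-minimal element. Start from one of its members, and repeatedly pass to the predecessor in the set which is given by the least possible $n$. This uses no choice, and it produces an infinite descending sequence in $I$.

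So we can define sets $Y_a\subseteq\R$, for $a\in I$, by recursion on $\lhd$:
\[
u\in Y_a\iff\text{there is }(b,v)\lhd(a,u)\text{ with }v\notin Y_b.
\]
Whether $u\in Y_a$ depends only on $a$ and $\varphi_u$. We need three facts.

\begin{itemize}
\item[(a)] \emph{$\neg Y_a\not\leq_W Y_a$.} Given a continuous $f$, Kleene's recursion theorem provides $u$ with $\varphi_u=\varphi_{f(u)}$. Then $u\in Y_a$ if and only if $f(u)\in Y_a$.

\item[(b)] \emph{If $b_n<a$ and $h_n$ is continuous for each $n$, then $\bigcup_n\neg h_n^{-1}(Y_{b_n})\leq_W Y_a$.} There is a continuous map $z\mapsto u(z)$ with $\varphi_{u(z)}(n)=(b_n,h_n(z))$ for all $n$, and it is the required reduction.

\item[(c)] \emph{$Y_a$ is neither $\R$ nor empty.} If $\varphi_v$ is nowhere defined, then $v$ belongs to no $Y_b$. If $b<a$ and $\varphi_u(0)=(b,v)$, then $u\in Y_a$.
\end{itemize}

For $x\in\R$, let $\Lambda_x$ consist of the sets which are Wadge reducible to $Y_{(x,w)}$ for some $w\in\WO$. It is closed under continuous preimages, and by (c) it contains the clopen sets. It is closed under complements, by (b) applied to a constant sequence and a longer wellordering.

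It is also closed under countable unions. Suppose $A_n\in\Lambda_x$ for all $n$. By $\CCR$, choose $w_n$ and $h_n$ with $\neg A_n=h_n^{-1}(Y_{(x,w_n)})$. Take $w\in\WO$ longer than all the $w_n$. Then $\bigcup_nA_n\leq_W Y_{(x,w)}$ by (b).

Fix $w_0\in\WO$ and put $Z_x=Y_{(x,w_0)}$. We have shown that $\Lambda_x$ contains every set Borel in $Z_x$. Let $x<^*x'$ and $A\in\Lambda_x$. Then $\neg A\leq_W Y_{(x,w)}$ for some $w$, and $(x,w)<(x',w_0)$. So $A\leq_W Z_{x'}$ by (b). This proves (1). If $Z_{x'}$ were Borel in $Z_x$, then so would be its complement, and (1) would contradict (a). This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
That (1) implies (2) is Theorem \ref{thm: MM}.

Assume (2). Let $A$ be a $<_W$-minimal member of a collection $\F$, and let $B\in\F$. If $A\not\leq_W\neg B$, then $B\leq_W A$ by $\SLO$, and so $A\leq_W B$ by minimality. Either way, $A$ is Borel in $B$. So (3) holds.

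Finally, suppose that $\DCR$ fails, and consider the collection $\{Z_x\mid x\in\R\}$ from Lemma \ref{lemma: hierarchy}. For each $x'$ there is $x<^*x'$, and $Z_{x'}$ is not Borel in $Z_x$. So (3) fails. This step used only $\TD$.
\end{proof}

The same sets bear on Martin's conjecture. Recall that $f:\R\to\R$ is \emph{uniformly order preserving} if an index for a reduction $z\leq_T z_1$ determines an index for a reduction $f(z)\leq_T f(z_1)$. The \emph{Martin order} compares such functions by Turing reducibility on a cone. Martin's conjecture asserts, among other things, that this order is wellfounded above the identity.

\begin{corollary}
Over $\ZF+\TD$, if the Martin order is wellfounded on the uniformly order preserving functions above the identity, then $\DCR$ holds.
\end{corollary}
\begin{proof}
Suppose that $\DCR$ fails. With the sets $Z_x$ constructed above, let
\[
f_x(z)=z\oplus\{e\in\omega\mid e\cat z\in Z_x\}.
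\]
From $e$ and an index for $z\leq_T z_1$ we can compute $e_1$ with $\varphi_{e_1\cat z_1}=\varphi_{e\cat z}$. Since membership of $u$ in $Z_x$ depends only on $\varphi_u$, the function $f_x$ is uniformly order preserving.

Let $x<^*y$. The set $\{k\cat z\mid k\in f_x(z)'\}$, where $'$ is the Turing jump, is Borel in $Z_x$. So it equals $h^{-1}(Z_y)$ for some continuous $h$. If $z$ computes a code for $h$, then from $k$ we can compute $e$ with $\varphi_{e\cat z}=\varphi_{h(k\cat z)}$. Hence $f_x(z)'\leq_T f_y(z)$ on a cone. Since $\leq^*$ has no least element, $\{f_x\mid x\in\R\}$ has no minimal member.
\end{proof}

\end{document}
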